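# The cyclicity of weight-homogeneous centers by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov, Giné and Grau proved that a generic perturbation of degree $d$ of a weight-homogeneous center produces at most $(d+1)(d+4)/2-1$ limit cycles from the period annulus. We prove this with one substitution, the chain rule and Rolle's theorem. The proof uses no first integral, integrating factor, polar coordinates or integral formula for the Melnikov function. It extends at once to Melnikov functions of every order. We also show that the upper bound those authors found for their nilpotent example is attained.

## 1. Introduction

### The theorem

Let $f,g$ be smooth real functions on $\mathbb R^2\setminus\{0\}$, for instance polynomials. Assume that for some real numbers $\alpha,\beta>0$ and $\omega$,

$$
f(\rho^\alpha x,\rho^\beta y)=\rho^{\omega+\alpha}f(x,y),\qquad
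g(\rho^\alpha x,\rho^\beta y)=\rho^{\omega+\beta}g(x,y)\qquad(\rho>0).
$$

Assume also that $\dot x=f,\ \dot y=g$ has a center at the origin. By dilation, every orbit in $\mathbb R^2\setminus\{0\}$ is then periodic and surrounds the origin. Consider

$$
\dot x=f+\varepsilon Q(x,y,\varepsilon),\qquad \dot y=g-\varepsilon P(x,y,\varepsilon), \tag{1}
$$

where $P,Q$ are polynomials in $x,y$ of degree at most $d$, with coefficients smooth in $\varepsilon$.

We recall the usual setting. On the positive $x$-axis $\Sigma$ we have $g(x,0)=x^{(\omega+\beta)/\alpha}g(1,0)$. Here $g(1,0)\ne0$, since otherwise the field would be everywhere tangent to $\Sigma$ and no orbit could cross it. So $\Sigma$ is a cross-section. On each compact interval $K\subset(0,\infty)$, the first return map of a small perturbation is therefore defined, and is smooth in the point and in the parameters. For (1) we write it as

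$$
\Pi_\varepsilon(r)=r+\varepsilon M_1(r)+O(\varepsilon^2).
$$

The function $M_1$ on $(0,\infty)$ is the first Poincaré–Pontryagin–Melnikov function. Any finite collection of limit cycles that tend to periodic orbits as $\varepsilon\to0$ gives distinct fixed points of $\Pi_\varepsilon$ in one such interval $K$.

**Theorem 1** (Gavrilov–Giné–Grau [3, Theorem 1]). *Put $N=(d+1)(d+4)/2$ and suppose that $M_1\not\equiv0$. For every compact interval $K\subset(0,\infty)$ and all sufficiently small $\varepsilon\neq0$, the map $\Pi_\varepsilon$ has at most $N-1$ fixed points in $K$, counted with multiplicity. Hence at most $N-1$ limit cycles of (1) tend to periodic orbits as $\varepsilon\to0$.*

### Previous proofs

The simplest proof I know of is the original one [3]. It treats one monomial of the perturbation at a time, with separate cases for $P$ and $Q$. A dilation gives a functional equation for the Melnikov function of that monomial, and the solution is a power of $r$. The monomials are then added by means of the formula

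$$
\oint\frac{P\,dx+Q\,dy}{V}
$$

for the Melnikov function, where $V$ is an inverse integrating factor of the center. Remark 5 of [3] indicates a variant that rescales this integral directly. The variant needs the same formula, together with a first integral and an integrating factor that are weight-homogeneous.

Refined first-order bounds for polynomial centers were obtained by Li, Llibre, Yang and Zhang [7] using Abelian integrals, and by Giné, Grau and Llibre [4] using averaging. All these approaches use an integral representation of the first-order term.

### What is new

We let the dilation act on all the coefficients of the perturbation at once, before expanding in $\varepsilon$. This gives the exact identity (3) below, which expresses the whole return map through the return of the single point $(1,0)$. The form of $M_1$ is then the chain rule.

This removes the integral representation, and with it the integrating factor and the first integral. It also removes the reduction to monomials, the functional equations and the separate additivity step. Steps 1 and 2 below replace the whole argument of [3]. Step 3 proves the zero count and its persistence for small $\varepsilon$, both of which [3] takes as known.

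The use of the dilation and the count of exponents come from [3]. Letting scalings act on coefficients is familiar from dimensional analysis and from the weighted homogeneity of Lyapunov constants (see, for example, [6]). Step 3 adapts the classical proof of Descartes' rule by Rolle's theorem.

Section 2 contains the complete proof. Sections 3 and 4 are applications and are not needed for it.

## 2. Proof of Theorem 1

Replacing $\rho$ by $\rho^{1/\alpha}$, we may assume that $\alpha=1$.

**Step 1: substitution.** Consider the system

$$
\dot x=f+\sum_{i+j\le d}a_{ij}x^iy^j,\qquad
\dot y=g+\sum_{i+j\le d}b_{ij}x^iy^j, \tag{2}
$$

and list all the coefficients $a_{ij},b_{ij}$ as a vector $c=(c_m)$. Let $(F(c),0)$ be the first return of $(1,0)$ to $\Sigma$. The function $F$ is smooth near $c=0$, and $F(0)=1$.

For $r>0$, the substitution $x=rX,\ y=r^\beta Y,\ t=r^{-\omega}\tau$ preserves $\Sigma$ and takes the point $(r,0)$ to $(1,0)$. By homogeneity, it changes (2) only through

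$$
a_{ij}\mapsto r^{(i-1)+\beta j-\omega}\,a_{ij},\qquad
b_{ij}\mapsto r^{i+\beta(j-1)-\omega}\,b_{ij}.
$$

Write this as $c\mapsto r^\lambda c=(r^{\lambda_m}c_m)$. System (1) is (2) with $c=\varepsilon p(\varepsilon)$ for a smooth vector function $p$. Hence, for $r$ in any compact interval and $\varepsilon$ small,

$$
\boxed{\ \Pi_\varepsilon(r)=r\,F\big(\varepsilon\,r^\lambda p(\varepsilon)\big).\ } \tag{3}
$$

**Step 2: chain rule.** Differentiating (3) at $\varepsilon=0$ gives

$$
\frac{M_1(r)}r=\sum_m \frac{\partial F}{\partial c_m}(0)\;p_m(0)\;r^{\lambda_m}. \tag{4}
$$

Each exponent has the form

$$
\lambda_m=u+\beta v-(1+\beta+\omega),\qquad
(u,v)=\begin{cases}(i,j+1)&\text{for }a_{ij},\\ (i+1,j)&\text{for }b_{ij}.\end{cases} \tag{5}
$$

Here $u,v\ge0$ and $1\le u+v\le d+1$. There are $2+3+\dots+(d+2)=N$ such pairs. Since $M_1\not\equiv0$, collecting terms gives $M_1(r)/r=\sum_{j=1}^sA_jr^{\mu_j}$, with $1\le s\le N$, distinct $\mu_j$ and nonzero $A_j$.

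**Step 3: Rolle's theorem.** The function $\delta_\varepsilon(r)=(\Pi_\varepsilon(r)-r)/(\varepsilon r)$ extends smoothly to $\varepsilon=0$, with $\delta_0=M_1/r$. Put $L=\prod_{j=2}^s(r\partial_r-\mu_j)$. Then $L\delta_0$ is a nonzero multiple of $r^{\mu_1}$, so $L\delta_\varepsilon$ has no zero in $K$ for small $\varepsilon$.

Since $(r\partial_r-\mu)w=r^{\mu+1}(r^{-\mu}w)'$, Rolle's theorem shows that each factor of $L$ lowers the number of zeros in $K$, counted with multiplicity, by at most one. Thus $\delta_\varepsilon$ has at most $s-1\le N-1$ zeros in $K$. ∎

Formula (4) involves only $p(0)$, so only the degree of $P,Q$ at $\varepsilon=0$ matters for the bound.

## 3. Melnikov functions of any order

Because (3) is exact, it also covers the case $M_1\equiv0$. Bounds at every order are known for the linear center [5], for certain degenerate centers with circular orbits [1], and for quasi-homogeneous Hamiltonian systems [2]. The bound below is not meant to improve on those. It holds for every weight-homogeneous center, and for $k=1$ it is Theorem 1.

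**Corollary 2.** *Put $N_\ell=(\ell d+1)(\ell d+2\ell+2)/2$. Suppose that $\Pi_\varepsilon(r)=r+\varepsilon^kM_k(r)+O(\varepsilon^{k+1})$ with $M_k\not\equiv0$. Then at most $N_1+\dots+N_k-1$ limit cycles of (1) tend to periodic orbits. If $P,Q$ do not depend on $\varepsilon$, then at most $N_k-1$ do.*

*Proof.* Insert the Taylor expansion of $F$ in (3). Only monomials of degree $\ell$ with $1\le\ell\le k$ contribute to $M_k(r)/r$. If $p$ is constant, only those with $\ell=k$ contribute. By (5), a monomial of degree $\ell$ contributes a multiple of

$$
r^{u+\beta v-\ell(1+\beta+\omega)},\qquad u,v\in\mathbb Z_{\ge0},\quad \ell\le u+v\le\ell(d+1).
$$

There are $N_\ell$ such pairs $(u,v)$. Now apply Step 3 to $(\Pi_\varepsilon(r)-r)/(\varepsilon^kr)$. ∎

## 4. The nilpotent example

The application in [3] concerns

$$
f=y+x^{2n},\qquad g=2n\kappa\,x^{4n-1},\qquad n\ge1,\quad \kappa<-\tfrac14, \tag{6}
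$$

for which $(\alpha,\beta,\omega)=(1,2n,2n-1)$. The perturbations have degree at most $4n-1$ at $\varepsilon=0$. Theorem 3 of [3] shows that, when $M_1\not\equiv0$, the maximal number of limit cycles tending to periodic orbits lies between $n(2n+1)-1$ and $n(3n+1)-1$. The case $n=1$ belongs to the family treated in [8]. We recover both bounds and close the gap for every $n$.

**Proposition 3.** *This maximal number equals $n(3n+1)-1$ for all $n\ge1$ and $\kappa<-1/4$.*

*Proof.* The polynomial $V=y^2+x^{2n}y-\kappa x^{4n}$ is positive away from the origin. Direct computation gives

$$
2nyf-xg=2nV,\qquad fV_x+gV_y=2nx^{2n-1}V=(f_x+g_y)V. \tag{7}
$$

In the coordinates $x=R\cos\theta,\ y=R^{2n}\sin\theta$, the first identity gives $\dot\theta<0$. By homogeneity, $d\log R/d\theta$ depends only on $\theta$. So the orbits turn around the origin, and the symmetry $(x,t)\mapsto(-x,-t)$ closes them. Thus (6) is a center.

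*Upper bound.* Suppose that the pair $(u,v)$ attached to $c_m$ in (5) has $u$ even. If $c_m$ is small and is the only nonzero coefficient, then (2) keeps the symmetry above, so the orbit of $(1,0)$ stays closed. Hence $\partial F/\partial c_m(0)=0$.

Therefore (4) contains only the powers $r^{u+2nv-4n}$ with $u$ odd and $u+v\le4n$. If $u>2n$, the pair $(u-2n,v+1)$ gives the same power. So the distinct powers correspond bijectively to the pairs

$$
u\in\{1,3,\dots,2n-1\},\qquad 0\le v\le4n-u. \tag{8}
$$

Their number is $S=n(4n+1)-n^2=n(3n+1)$, and Step 3 gives the bound $S-1$.

*Lower bound.* We show that each of these $S$ powers occurs. By (7), the form $(f\,dy-g\,dx)/V$ is closed. It vanishes along the periodic orbit $\gamma$ through $(1,0)$, which surrounds the origin. So it equals $dh$ for a function $h$ on $\mathbb R^2\setminus\{0\}$, and $h_x(1,0)=2n$.

Along (1) we have $\dot h=-\varepsilon(fP+gQ)/V$. Integrating from $(1,0)$ to its first return and differentiating at $\varepsilon=0$ gives

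$$
2n\,M_1(1)=-\oint_\gamma\frac{fP+gQ}{V}\,dt.
$$

Fix a pair $(u,v)$ as in (8).

- If $v$ is odd, take $(Q,-P)=x^{u-1}y^{v-1}(x,\,2ny)$. The first identity in (7) gives
$$M_1(1)=\oint_\gamma x^{u-1}y^{v-1}\,dt>0.$$
- If $v$ is even, take $(P,Q)=-(G_x,G_y)$ with $G=x^uy^v$. Integration by parts and the second identity in (7) give
$$M_1(1)=\frac1{2n}\oint_\gamma\frac{\dot G}{V}\,dt=\oint_\gamma\frac{x^{u+2n-1}y^v}{V}\,dt>0.$$

Both integrals are positive because all the exponents in their final integrands are even. In both cases the perturbation has degree at most $4n-1$ and involves only coefficients attached to $(u,v)$. By (4), $M_1(r)/r$ is then a nonzero multiple of $r^{u+2nv-4n}$.

Since (4) is linear in $p(0)$, every linear combination of the $S$ powers occurs as $M_1(r)/r$. Choose a nonzero combination that vanishes at $S-1$ given distinct positive points. These zeros are simple, by the count of Step 3 at $\varepsilon=0$. By the implicit function theorem they persist as simple zeros of $\delta_\varepsilon$. They give $S-1$ limit cycles that tend to periodic orbits. ∎
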